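# Periodic Orbits, Period Doubling and Chaos through a Prescribed Point in the Rössler System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botha and Dednam conjectured, on numerical evidence, that every initial condition $(x_0,y_0,z_0)$ of the Rössler system gives a periodic solution for some choice of the parameters. We prove this in sharp form: a non-constant periodic orbit can be passed through every point except the origin, and it can be chosen attracting when $z_0>0$. For $z_0>0$ much more is true. With suitable parameters the same point lies on periodic orbits with any given number of spikes, on a horseshoe with any given itinerary, and on every orbit of an infinite period-doubling sequence that obeys Feigenbaum's law. No numerical computation is used.

## 1. Introduction

The Rössler system [1],
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c),\tag{1}$$
is among the most studied chaotic flows. Validated computations at selected parameters have established symbolic dynamics [2], two period-doubling bifurcations [3] and orbits of all periods [4]. Caby [5] recently verified a generic homoclinic tangency near the classical parameters, which yields Hénon-like return maps and strange attractors. Igra [6] has related (1) to the quadratic family by topological methods. Periodic orbits have also been localized in phase space [7] and constructed near zero-Hopf points [8, 9].

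In these works one chooses the parameters and looks for the orbits. Botha and Dednam [10] reversed the problem. After optimizing the parameters for $10^4$ random initial conditions, they conjectured that every point $p=(x_0,y_0,z_0)$ lies on a periodic orbit for some real $a,b,c$. They also suggested that a whole period-doubling sequence might pass through one point, and asked whether it would lead to chaos and obey Feigenbaum's scaling [11].

The closest earlier result that we know concerns the case $a=b=c=0$, which has the first integrals $x^2+y^2+2z$ and $ze^{-y}$ [12, 13]. There every non-constant orbit in $z>0$ is closed, so part of the conjecture is implicit in those papers. Those orbits are only neutrally stable, however. They also miss the line of equilibria and an open part of the lower half space, which includes all points with $ze^{-y}<-1/e$.

We prove the conjecture for every point, and we obtain period doubling and chaos through every point with $z_0>0$. For the latter we construct a Hénon-like return map in which one parameter controls the dynamics while the other two move $p$ freely. The geometry is an asymptotic version of the periodicity hubs found numerically in [14, 15]. The final rescaling follows the one used near homoclinic tangencies [16].

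Section 2 constructs the return map. Section 3 states and proves the main results, and Section 4 discusses their scope.

## 2. Asymptotic shooting method

Throughout this section $p$ is fixed and $z_0>0$. We take $c$ large and $b$ exponentially small. The orbit of $p$ then spirals outward, makes a weak spike in $z$ that folds the nearby orbits, and one turn later makes a strong spike that throws it back to $p$.

With $(X,Y,Z,B)=(x,y,z,b)/c$, system (1) becomes
$$\dot X=-Y-Z,\qquad \dot Y=X+aY,\qquad \dot Z=B+c(X-1)Z,\tag{2}$$
so that
$$Z(t)=Z(t_0)\,e^{c\int_{t_0}^t(X-1)}+B\int_{t_0}^t e^{c\int_{t'}^t(X-1)}\,dt'.\tag{3}$$

### 2.1. The reference spiral

For $a=2\sin\varphi\in[0,\frac14]$ put $\omega=\cos\varphi$ and
$$U(t)=\frac2\omega e^{at/2}\cos(\omega t+\varphi),\qquad \mathbf U=(U,-\dot U).$$
This is the orbit through $(2,0)$ of the linear flow $e^{tA}$ given by $\dot X=-Y$, $\dot Y=X+aY$. It satisfies $\mathbf U(t+\pi/\omega)=-e^{\pi a/2\omega}\mathbf U(t)$, and the minima of $U$ are at the odd multiples of $\pi/\omega$. Define
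$$K_1(a)=\int_{-3\pi/\omega}^{-\pi/\omega}(U-1)_+\,dt,\qquad K_2(a)=\int_{-\pi/\omega}^{0}(U-1)_+\,dt .$$

**Lemma 1.** *There is $a_0\in(0,\frac14)$ with $K_1(a_0)=K_2(a_0)=:\kappa>0$ and $K_2'(a_0)>K_1'(a_0)$. For $a=a_0$ and $t'\le t\le0$, the integral $\int_{t'}^t(U-1)$ is at most $0$ if $t$ is a minimum of $U$. It is at most a constant $\kappa'<\kappa$ if $t\le-3\pi/\omega$.*

*Proof.* At $a=0$ we have $K_1=2K_2>0$. At $a=\frac14$ we have $2e^{-\pi a/\omega}<1$, so $K_1=0<K_2$. This gives $a_0$. Both functions are analytic near $a_0$, because $U$ crosses $1$ transversally.

With $\theta=-\omega t$,
$$\partial_aU=\omega^{-3}e^{at/2}(\sin\theta-\theta\cos\theta).$$
This is positive for $0<\theta\le\pi$, so $K_2'>0$. If $\theta>\pi$ and $U>1$, then $\cos(\theta-\varphi)>\omega/2>0.49$. Since $\varphi<0.13$, we get $\cos\theta>0.36$ and $\theta\cos\theta>1$. Hence $K_1'<0$.

The last rise of $U$ from $0$ to $2$ takes time $d=(\pi/2+\varphi)/\omega$, so $\kappa<d$. Each minimum is preceded by an interval of length $d$ on which $U\le0$. That interval outweighs the preceding hump of $U-1$, whose area is at most $\kappa$. This proves the first bound. The second follows because the humps before $-3\pi/\omega$ have strictly smaller areas. ∎

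Let $m_1,m_2>0$ be the integrals of $U$, at $a=a_0$, over the parts of the two intervals above on which $U>1$. Let $t_+$ be the time in the first interval at which $U$ falls through $1$, and put $Y_+=-\dot U(t_+)>0$.

Every nonzero $(X,Y)$ can be written as $e^{J}\mathbf U(t)$. Locally $J=J_a(X,Y)$ is an analytic first integral of the linear flow, with
$$\nabla J=\frac{(X+aY,\;Y)}{X^2+aXY+Y^2}.\tag{4}$$
We use $s=cJ$ as a coordinate across the spiral. Along (2) it satisfies $\dot s=-cZ\,\partial_XJ$.

### 2.2. Choice of parameters

Start (1) at $(x,y,z_0)$ with $b=0$ and $c$ large. Run it for unit time and pull the resulting $(x,y)$ back by $e^{-A}$. Since $z=z_0e^{-ct}(1+O(t))$, the result is
$$\mathbf E=(x,y)-\int_0^1e^{-tA}(z,0)\,dt=(x-z_0/c,\;y)+O(c^{-2}).\tag{5}$$
This holds uniformly for bounded complex $x,y,a$ and $|\arg c|\le1$. It may therefore be differentiated in $x$ and $y$. Write $\mathbf E_p$ for its value at $p$.

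If $(x_0,y_0)\ne0$, put $j=0$ and $\mathbf e=(x_0,y_0)$. Otherwise put $j=1$ and $\mathbf e=(-z_0,0)$. In both cases $c^j\mathbf E_p=\mathbf e+O(1/c)$ and $\mathbf e\neq0$. Fix a branch of $J$ near $\mathbf e$. For a large integer $N$ define
$$\ln M=J_{a_0}(\mathbf e)+N\pi a_0/\omega(a_0),\qquad C=M^{1/(1+j)},\qquad L=\ln C .$$

We replace $(a,b,c)$ by bounded complex parameters $(\beta,\gamma,\sigma)$ through
$$\ln B=\beta-cK_1(a)=\gamma+\tfrac32\ln c-cK_2(a),\tag{6}$$
$$(1+j)\ln c=J_a(c^j\mathbf E_p)+N\pi a/\omega-\sigma/c.\tag{7}$$
On the disc $|c-C|\le L^3$, Lemma 1 lets us solve the second equality in (6) for $a=a_0+O(L/C)$. Since $N=O(L)$, equation (7) then reads $\ln(c/C)=O(L^2/C)$. By Rouché's theorem it has exactly one solution in the disc.

Thus $(a,b,c)$ depends holomorphically on $(\beta,\gamma,\sigma)$, and $a,b,c>0$ for real values. This is a local change of coordinates, because (6) and (7) give its inverse explicitly.

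### 2.3. Four passages

We use the following sections.

- $S_0$ is the plane $z=z_0$, with coordinates $(x,y)$.
- $S_1$ and $S_3$ are pieces of $Y=0$ near $\mathbf U(-3\pi/\omega)$ and $\mathbf U(-\pi/\omega)$. Their coordinates are $(s,\zeta)$, where $Z=Be^{\sqrt C}\zeta$.
- $S_2$ is a piece of $X=1$ near $\mathbf U(t_+)$. Its coordinates are $(s,w)$, where $Z=c^{-1/2}w$.

On $S_1,S_2,S_3$ we take the branch of $s$ that vanishes at the indicated point. Let $P_i$ be the passage from $S_i$ to $S_{i+1}$, with $S_4=S_0$.

All limits refer to $N\to\infty$. A quantity is *negligible*, written $O(C^{-\infty})$, if it is $O(C^{-k})$ for every $k$. The symbol $\tilde O$ ignores powers of $L$.

**Lemma 2.** *Let $\boldsymbol\ell=\nabla J_{a_0}(\mathbf e)$. There are constants $k_1,k_2>0$ and $k_3\in\mathbb R$ such that*
$$\begin{aligned}
P_0\big((x_0,y_0)+\mathbf q/M\big)&=\big(\sigma+\boldsymbol\ell\cdot\mathbf q+o(1),\;O(C^{-\infty})\big),\\
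P_1(s,\zeta)&=\big(s-k_1k_2e^{\beta+m_1s},\;k_1e^{\beta+m_1s}\big)+o(1),\\
P_2(s,w)&=\big(s-k_2w+o(1),\;O(C^{-\infty})\big),\\
P_3(s,\zeta)&=\big(-2s,\;2(k_3-\gamma-m_2s)\big)+o(1).
\end{aligned}$$
*The maps are holomorphic and the estimates are uniform when $|\zeta|\le1$ and the other variables and parameters lie in a small complex neighbourhood, independent of $N$, of any given real values.*

*Proof.* We set the clock so that $(X,Y)=e^{s/c}\mathbf U(t)$ at the start of each arc. We integrate along complex time paths within $\tilde O(1/C)$ of the real axis.

As long as $X=U+\tilde O(1/C)$, each exponent in (3) has real part $C\int(U-1)+\tilde O(1)$. Here the integral is taken at $a=a_0$, between the real parts of the limits. Also $|B|=e^{-\kappa C+\tilde O(1)}$. Call an arc *quiet* if these bounds make the right side of (3) negligible.

On a quiet arc $Z$ is indeed negligible, and $(X,Y)$ follows the linear flow with negligible error. To see this, note that the linear flow expands by at most $O(C^2)$ in the time available. The bounds therefore remain valid while $|Z|\le C^{-10}$, and they prevent $|Z|$ from reaching that value.

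All sections are met transversally, which gives holomorphy. The final time adjustments needed to reach $S_1,S_2,S_3$ are $O(1/C)$ and do not affect the estimates.

*The map $P_0$.* During the first unit of time the effect of $b$ is negligible, and at its end $Z$ is exponentially small. After that $U<\frac12$ for a time that tends to infinity with $N$. By Lemma 1, the first term of (3) therefore stays negligible and is smaller than $|B|$ on arrival at $S_1$. The second term is at most $e^{(\kappa'-\kappa)C+\tilde O(1)}$ throughout, and at most $|B|e^{\tilde O(1)}$ on arrival.

So the arc is quiet and the final $\zeta$ is negligible. Up to a negligible error,
$$s=c\,\big[J_a(c^j\mathbf E)+N\pi a/\omega-(1+j)\ln c\big].$$
By (5), $c^j\mathbf E=c^j\mathbf E_p+(\mathbf q+o(1))/c$. Now (7) gives the formula.

*The map $P_1$.* Suppose an orbit starts on $S_1$ or $S_3$, and $U$ next rises through $1$ at $t_-$. Near the end of the passage, the last integral in (3) is dominated by its nondegenerate saddle point at $t_-+O(1/C)$. The term containing $\zeta$ is exponentially smaller. Laplace's method gives
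$$Z(t)=B\Big(\frac{2\pi}{c\,\dot U(t_-)}\Big)^{1/2}\exp\Big(c\int_{t_-}^t(X-1)\Big)\,(1+o(1)).\tag{8}$$

The arc from $S_1$ is quiet up to $t_+-C^{-2/5}$. In the window $|t-t_+|\le C^{-2/5}$, assume provisionally that $\int|Z|\le C^{-4/5}$. Then replacing $X$ by $e^{s/c}U$, with the initial value of $s$, changes the exponent in (8) by $O(C^{-1/5})$. By (6) and Taylor's formula,
$$Z=c^{-1/2}\,w\,e^{-cY_+(t-t_+)^2/2}\,(1+o(1)),\qquad w=k_1e^{\beta+m_1s}.\tag{9}$$
Hence $\int|Z|=O(1/C)$, which justifies the assumption.

The section $S_2$ is reached at $t_++O(1/C)$. Integrating $\dot s=-cZ\,\partial_XJ$ over the first half of the Gaussian lowers $s$ by $k_2w+o(1)$, where
$$k_2=(\pi/2Y_+)^{1/2}\,\partial_XJ(1,Y_+)$$
is evaluated at $a_0$. By (4), $k_2>0$.

*The map $P_2$.* The same argument gives the second half of the Gaussian, with $w$ now the initial coordinate. So $s$ drops by a further $k_2w+o(1)$. The rest of the arc is quiet. It has $U<1$ and contains an interval of length $d>\kappa$ on which $U\le0$. Thus $|Z|\le|B|e^{\tilde O(1)}$ on arrival, and $\zeta$ is negligible.

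*The map $P_3$.* Put $t=\tau/c$, $V=X-1$ and $e^W=Z/c$. The arc is quiet up to $\tau_0=-C^{1/10}$. By (6) and (8), at $\tau_0$ we have
$$W=\gamma+m_2s+\tau_0+\text{const}+o(1),\quad V=1+\frac{2s}c+O(C^{-9/5}),\quad y=2\tau_0+o(1).$$
With primes denoting $d/d\tau$, the exact equations are
$$W'=V+Bc^{-2}e^{-W},\qquad V'=-e^W-y/c^2,\qquad y'=1+V+ay/c .$$
Omit the last term in each of the first two equations. The solution with the same initial data is then
$$V_0=-\nu\tanh\frac{\nu(\tau-\tau_*)}2,\qquad e^{W_0}=\frac{\nu^2}2\operatorname{sech}^2\frac{\nu(\tau-\tau_*)}2,$$
where $\nu=1+2s/c+O(C^{-9/5})$ and $\tau_*=k_3-\gamma-m_2s+o(1)$.

Since $\operatorname{Im}\tau_*$ is small, $|e^{W_0}|\le Ke^{-|\tau|/2}$ on the rectangle $|\operatorname{Re}\tau|\le C^{1/10}$, $|\operatorname{Im}\tau|\le1$, with $K$ independent of $N$. While $\Delta=|W-W_0|\le1$, we have $V=O(1)$ and $y=O(C^{1/10})$. The two omitted terms are then negligible and $O(C^{-19/10})$, respectively. For real $\tau$ and a larger $K$, this gives
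$$\Delta(\tau)\le KC^{-17/10}+K\int_{\tau_0}^\tau(\tau-r)\,e^{-|r|/2}\Delta(r)\,dr .$$
Put $\tau^+=\max(\tau,0)$ and note that $\tau-r\le(1+\tau^+)(1+|r|)$. Gronwall's inequality gives $\Delta/(1+\tau^+)=O(C^{-17/10})$. Hence $W-W_0$ and $V-V_0$ are $O(C^{-8/5})$, first on the real axis and then on the rectangle.

The orbit descends through $z=c^2e^W=z_0$ at $\tau=\tau_*+\ln(2c^2/z_0)+o(1)$. There
$$x=c(1+V)=c(1-\nu)+o(1)=-2s+o(1).$$
The quantity $y-W-\tau$ has derivative $O(C^{-9/10})$, so it changes by $o(1)$. Initially $W=\ln2+\tau_0-\tau_*+o(1)$, and finally $W=\ln2-\tau+\tau_*+o(1)$. The final value of $y$ is therefore $2\tau_*+o(1)$. ∎

### 2.4. The return map

Call an upward crossing of the plane $z=c$ a *spike*. On real orbits $z=O(\sqrt c)$ during the first three passages, and the fourth contains exactly one spike. Let
$$\mathcal E=\{(x,y,z):\ x+(a_0+m_2)y=0,\ y\ne0\}.$$

**Proposition 3.** *Let $z_0>0$, $p\notin\mathcal E$ and $R>0$. For large $N$ there are real analytic local coordinates $(\mu,u,v)$ in the region $a,b,c>0$, parameter-dependent coordinates $(\xi,\eta)$ on $S_2$, and affine coordinates on $S_0$ centred at $p$, with the following property. The return map $F=P_1P_0P_3P_2$ and the passage $\Pi=P_3P_2$ are*
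$$F(\xi,\eta)=\big(\mu-\xi^2+\varepsilon(\xi,\eta),\;\xi\big),\quad \varepsilon=o(1),\qquad \Pi(\xi,\eta)=(\xi-u,\,-v)+o(1).\tag{10}$$
*The errors are holomorphic and tend to zero uniformly on the polydisc of radius $R$ in all five variables.*

*Proof.* On $S_2$ replace $s$ by $\hat s$, the exact first component of $P_2$. Write $P_1(s,0)=(g_N(s),w_N(s))$ in the coordinates $(\hat s,w)$. By Lemma 2,
$$g_N(s)\to g(s)=s-2k_1k_2e^{\beta+m_1s}.$$
The limit has one real critical point $s_*=\text{const}-\beta/m_1$. There $g=s_*-1/m_1$, $g''=-m_1$ and $\lim w_N'=1/(2k_2)$.

Let $s_N$ be the nearby critical point of $g_N$. Put $\mathbf T=P_3(g_N(s_N),0)$, and let $s_p$ be the first component of $P_0(x_0,y_0)$. By Lemma 2, the map
$$(\beta,\gamma,\sigma)\mapsto\big(\mathbf T-(x_0,y_0),\;s_p-s_N\big)$$
converges to a real affine map that is triangular with nonzero diagonal. It is therefore invertible near the zero of that affine map. So we may use
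$$\mathbf u=M^2\big(\mathbf T-(x_0,y_0)\big),\qquad h=M(s_p-s_N)$$
as parameters, ranging over any fixed polydisc.

Put $\Xi=M^2(\hat s-g_N(s_N))$ and $\Theta=M(w-w_N(s_N))$, and let $\mathbf v=-2(1,m_2)$. The values of $\zeta$ produced by $P_0$ and $P_2$ are negligible. By Cauchy's estimates they may be replaced by $0$, even at these magnifications. Taylor's formula now gives, in turn,
$$\begin{aligned}
\text{on }S_0:&\quad M^2\big((x,y)-(x_0,y_0)\big)=\mathbf u+\Xi\,\mathbf v+o(1),\\
\text{on }S_1:&\quad M(s-s_N)=\theta+o(1),\qquad\theta:=h+\boldsymbol\ell\cdot\mathbf u+(\boldsymbol\ell\cdot\mathbf v)\,\Xi,\\
\text{on }S_2:&\quad (\Xi,\Theta)_{\rm new}=\big(-\tfrac12m_1\theta^2,\;\theta/(2k_2)\big)+o(1).
\end{aligned}$$

By (4), $\boldsymbol\ell\cdot\mathbf v$ is a nonzero multiple of $\mathbf e\cdot(1,a_0+m_2)$. It does not vanish, because $p\notin\mathcal E$. Set
$$k=\tfrac12m_1\,\boldsymbol\ell\cdot\mathbf v,\qquad\xi=k\theta,\qquad\eta=2kk_2\Theta,\qquad\mu=k(h+\boldsymbol\ell\cdot\mathbf u).$$
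Then $F=(\mu-\xi^2,\xi)+o(1)$. The magnified position on $S_0$ is $\tilde{\mathbf u}+\xi\tilde{\mathbf v}+o(1)$, where $\tilde{\mathbf v}=\mathbf v/(k\,\boldsymbol\ell\cdot\mathbf v)$ and $\tilde{\mathbf u}=\mathbf u-\mu\tilde{\mathbf v}$.

The linear change $(\mathbf u,h)\mapsto(\tilde{\mathbf u},\mu)$ is invertible. Choose a basis of the plane with first vector $\tilde{\mathbf v}$, and let $(-u,-v)$ be the components of $\tilde{\mathbf u}$.

Finally, take the second component of $F$ as the new coordinate $\xi$. This change is $o(1)$-close to the identity. Applied on a slightly larger polydisc, it gives (10). ∎

## 3. Results

The first theorem settles the conjecture of [10].

**Theorem 1.** *A point $p$ lies on a non-constant periodic orbit of (1), for some real $a,b,c$, if and only if $p\neq0$. If $z_0\ne0$, then for every small $\epsilon>0$ there is such an orbit with minimal period $2\pi+O(\epsilon)$ and*
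$$a=\epsilon z_0+O(\epsilon^2),\qquad b=z_0/\epsilon+O(1),\qquad c=1/\epsilon+O(\epsilon).$$
*This orbit is hyperbolic. It is attracting if $z_0>0$ and of saddle type if $z_0<0$.*

For a periodic orbit with nontrivial multipliers $\Lambda_1,\Lambda_2$, define its *index* to be $\rho=(\Lambda_1+\Lambda_2)/(1+\Lambda_1\Lambda_2)$. The orbits below have $0<\Lambda_1\Lambda_2<1$. For them, $|\rho|<1$ means attraction, and $\rho=-1$ is the period-doubling threshold.

**Theorem 2.** *Let $z_0>0$ and $p\notin\mathcal E$. Each of the following occurs with positive parameters $\lambda=(a,b,c)$.*

*(i) For every $n\ge1$, the point $p$ lies on an attracting periodic orbit with exactly $n$ spikes per minimal period.*

*(ii) For every sequence $\mathbf i\in\{-1,1\}^{\mathbb Z}$, the point $p$ lies on a suspended hyperbolic two-symbol horseshoe and has itinerary $\mathbf i$. In particular, its orbit can be made dense in the horseshoe.*

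*(iii) For every $\rho\in[-1,1)$ there are parameters $\lambda_0,\lambda_1,\ldots\to\lambda_\infty$ such that, at $\lambda_n$, the point $p$ lies on an $n$-times doubled orbit with $2^n$ spikes and index $\rho$. At $\lambda_\infty$ it lies on a Feigenbaum attractor. The accumulation of period doubling takes place on a smooth surface $\mathcal F$ through $\lambda_\infty$, and*
$$\lim_{n\to\infty}\frac{\operatorname{dist}(\lambda_n,\mathcal F)}{\operatorname{dist}(\lambda_{n+1},\mathcal F)}=\delta=4.669\ldots$$

*If $z_0>0$ and $p\in\mathcal E$, the same statements hold with negative parameters and time reversed, spikes being counted at $z=|c|$.*

### 3.1. Proof of Theorem 1

The plane $z=0$ is covered by two observations made in [10]. For $a=b=0$, every nonzero point of the plane lies on a circular orbit. For $b\ne0$, the plane is crossed in one direction only, so no periodic orbit meets it. Since the origin is an equilibrium when $b=0$, it never lies on a non-constant periodic orbit.

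Now let $z_0\ne0$. The notation below is independent of Section 2. Substitute
$$a=\epsilon\alpha,\quad b=\bar z/\epsilon,\quad c=1/\epsilon+a\bar z,\qquad (x,y,z)=\big(a\bar z+\xi,\;\eta-\bar z,\;\bar z(1+\epsilon\zeta)\big),$$
with $\bar z$ near $z_0$ and $|\alpha-z_0|\le|z_0|/2$. System (1) becomes
$$\dot\xi=-\eta-\epsilon\bar z\zeta,\qquad\dot\eta=\xi+\epsilon\alpha\eta,\qquad\epsilon\dot\zeta=\xi-\zeta+\epsilon\xi\zeta .$$

By Fenichel's theorem [17], the normally attracting plane $\zeta=\xi$ persists over any fixed disc as a locally invariant graph $\zeta=H$. The function $H$ has any prescribed finite smoothness in $(\xi,\eta,\alpha,\bar z,\epsilon)$. The graph contains the equilibrium, so $H(0,0)=0$. The invariance equation gives
$$H=\xi+\epsilon(\xi^2+\eta)+\epsilon^2\big(\xi^3+3\xi\eta+(\bar z-1)\xi\big)+O(\epsilon^3).\tag{11}$$
On the graph the flow is that of the planar field $\mathbf f=(-\eta-\epsilon\bar zH,\ \xi+\epsilon\alpha\eta)$.

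*Existence.* The point $p$ lies on the graph when
$$\bar z\,\big[1+\epsilon H(x_0-\epsilon\alpha\bar z,\ y_0+\bar z)\big]=z_0 .$$
This determines $\bar z=z_0+O(\epsilon)$ as a continuous function of $\alpha$. The coordinate $\xi=x_0-\epsilon\alpha\bar z$ of $p$ is nonzero for small $\epsilon$, whether or not $x_0=0$. So $p$ is not the equilibrium.

In polar coordinates $H=\xi+O(\epsilon r)$. Hence, uniformly down to $r=0$,
$$\dot\theta=1+O(\epsilon),\qquad\frac{d}{dt}\ln r=\epsilon(\alpha\sin^2\theta-\bar z\cos^2\theta)+O(\epsilon^2).$$
Over one turn starting at $p$, $\ln r$ changes by $\pi\epsilon(\alpha-z_0)+O(\epsilon^2)$. By the intermediate value theorem this vanishes for some $\alpha=z_0+O(\epsilon)$, and the orbit closes.

*Stability.* Let $r$ now be the initial radius. Write $\langle\cdot\rangle$ for the time average over the orbit and $[\cdot]$ for the area average over its interior. For every smooth $\psi$,
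$$\langle\mathbf f\cdot\nabla\psi\rangle=0,\qquad[\operatorname{div}(\psi\mathbf f)]=0 .$$
Taking $\psi=1$ gives $[\operatorname{div}\mathbf f]=0$.

The field $\mathbf f$ differs by $O(\epsilon^2r^2)$ from a linear field close to $(-\eta,\xi)$. Its divergence differs by $O(\epsilon^2r)$ from a constant of size $O(\epsilon)$. Taking $\psi=\xi$ and $\psi=\eta$ therefore shows that both averages of $\xi$ and of $\eta$ are $O(\epsilon^2r^2)$.

By (11),
$$H_\xi=\text{const}+\epsilon\,(\text{a bounded linear form})+3\epsilon^2\xi^2+O(\epsilon^3r^2).$$
Also $\langle\xi^2\rangle=r^2/2$ and $[\xi^2]=r^2/4$, up to factors $1+O(\epsilon)$. The Floquet exponent within the graph is thus
$$\langle\operatorname{div}\mathbf f\rangle=-\epsilon\bar z\big(\langle H_\xi\rangle-[H_\xi]\big)=-\tfrac34z_0\epsilon^3r^2\,(1+O(\epsilon)).$$
The two nontrivial exponents sum to $a+\langle x\rangle-c=-1/\epsilon+O(1)$, so the other one is negative. ∎

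### 3.2. Proof of Theorem 2

System (1) is invariant under $(t,x,a,b,c)\mapsto(-t,-x,-a,-b,-c)$. This symmetry maps $\mathcal E$ into its complement, so we may assume $p\notin\mathcal E$. Apply Proposition 3 with a large fixed $R$. By Cauchy's estimates, the errors in (10) are small together with their derivatives.

All three parts use the same device, which we call *pinning*. Suppose that a value $\mu\in[-6,6]$ and a point $Q=(Q_1,Q_2)\in[-4,4]^2$ depend continuously on $(u,v)\in[-5,5]^2$. By (10), the map
$$(u,v)\mapsto(u,v)+\Pi(Q)=(Q_1,0)+o(1)\tag{12}$$
sends $[-5,5]^2$ into itself. By Brouwer's theorem it has a fixed point. There $\Pi(Q)=0$, so the trajectory of $Q$ passes exactly through $p$.

*(i)* Choose $\mu\in[0,2]$ for which $\xi\mapsto\mu-\xi^2$ has a superstable orbit of minimal period $n$. Such values exist for every $n$ [18]. For large $N$ this orbit continues to an attracting orbit of $F$ that depends continuously on $(u,v)$. Pin one of its points. Each return contains one spike, so the closed trajectory has $n$ spikes.

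*(ii)* Take $\mu=6$. The orbits of $F$ that stay in $[-4,4]^2$ correspond to the solutions of
$$\xi_k=i_k\sqrt{6-\xi_{k+1}+\varepsilon(\xi_k,\xi_{k-1})},\qquad k\in\mathbb Z .$$
For large $N$ the right side is a contraction on the sequences with $\sup|\xi_k|\le4$. Each $\mathbf i$ therefore gives exactly one orbit, which depends continuously on $\mathbf i$ and $(u,v)$.

As a return map of a flow, $F$ is injective. So these orbits form a set on which $F$ is conjugate to the full shift. On this set $|\xi|>1.4$. Hence $DF$ maps the cone $|d\eta|\le|d\xi|$ strictly into itself and expands it, while $\det DF=o(1)$. The set is thus hyperbolic. Now pin $Q=(\xi_0,\xi_{-1})$.

*(iii)* We use two published facts.

**(A)** (de Carvalho, Lyubich and Martens [19, Theorems 3.5 and 4.3 and Section 5], following [20].) On analytic Hénon-like maps close to renormalizable one-dimensional ones, the doubling operator $\mathcal RG=\phi_G^{-1}G^2\phi_G$ and the coordinate change $\phi_G$ depend analytically on $G$. The operator has a hyperbolic fixed point $G_*$, near which the $\phi_G$ are uniform contractions. Its unstable manifold $W^u$ is the curve of the one-dimensional theory, with eigenvalue $\delta$. For $G$ in the stable manifold $W^s$, the maps
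$$\Phi_G^n=\phi_G\circ\phi_{\mathcal RG}\circ\cdots\circ\phi_{\mathcal R^{n-1}G}$$
converge to a point $q_G$. This point lies in the Feigenbaum attractor of $G$, an attracting Cantor set on which $G$ acts as the dyadic adding machine.

**(B)** (Lyubich [21, 22].) The quadratic family and $W^u$ cross transversally the hybrid class of each map $\mu-\xi^2$ with $-\frac14<\mu\le2$. In particular, the quadratic family crosses $W^s$ transversally at the Feigenbaum value $\mu_F$. Both curves also cross transversally the set of maps whose doubled orbit of period $2^m$ has multiplier $\rho$.

After a fixed affine normalization, choose $n_0$ such that $G=\mathcal R^{n_0}F$ is close to $G_*$ for $\mu$ near $\mu_F$ and $N$ large. As a function of $(\mu,u,v)$, this family is $C^1$-close to one that is independent of $(u,v)$ and transverse to $W^s$. The condition $G\in W^s$ therefore defines a smooth surface $\mathcal F=\{\mu=\mu_\infty(u,v)\}$. Along $\mathcal F$, the derivatives of $F$ with respect to $(u,v)$ are $o(1)$.

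The point $q_G$ is a Lipschitz function of $G\in W^s_{\rm loc}$. This follows from $q_G=\phi_G(q_{\mathcal RG})$, since $\phi_G$ contracts and $\mathcal R$ contracts $W^s_{\rm loc}$. Consequently the map (12), with $\mu=\mu_\infty$ and $Q=q_F$, is a contraction for large $N$. Its unique fixed point defines $\lambda_\infty$, at which $p$ lies on the suspended Feigenbaum attractor.

Next fix $m$ so large that the crossing in (B) lies in $W^u_{\rm loc}$. Near it, let $\mathcal V$ be the hypersurface of Hénon-like maps whose continued orbit of period $2^m$ has index $\rho$. By (B), $\mathcal V$ is transverse to $W^u$.

By the inclination lemma, for all large $l$ there is a continuous function $\mu(u,v)$ for which $\mathcal R^lG\in\mathcal V$. As $l\to\infty$ it tends uniformly to $\mu_\infty$. The map $\Phi_F^{n_0+l}$ carries a point of the continued orbit to a periodic point of $F$. That point has index $\rho$ and minimal period $2^n$, where $n=n_0+l+m$. Pinning it defines $\lambda_n$.

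Finitely many $n$ remain, and their number is independent of $N$. For these, use the transversality of the quadratic family in (B) and pin as in (i).

As $n\to\infty$, the pinned periodic points approach the points $q_F$ with $F$ on $\mathcal F$, uniformly in $(u,v)$. Every limit point of $(\lambda_n)$ therefore solves the equation that defines $\lambda_\infty$. By uniqueness, $\lambda_n\to\lambda_\infty$.

To find the rate, choose smooth coordinates $(t,\psi)$ near $G_*$ in which $W^s=\{t=0\}$, $W^u=\{\psi=0\}$, and $\mathcal R$ is linear on $W^u$. Along a renormalization orbit,
$$t_{i+1}=\delta\,t_i\,\big(1+D(t_i,\psi_i)\big),\qquad D=O(\|\psi\|),$$
and $\|\psi_i\|$ decays geometrically. For the orbit belonging to $\lambda_n$ this gives
$$t_l=\delta^l\,t_0\prod_{i<l}\big(1+D(t_i,\psi_i)\big).$$
The left side tends to the nonzero coordinate of $\mathcal V\cap W^u$. By dominated convergence, the product tends to the nonzero infinite product belonging to $\lambda_\infty$. Thus $\delta^nt_0(\lambda_n)$ has a finite nonzero limit.

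The function $t_0$ vanishes on $\mathcal F$ and has nonzero gradient at $\lambda_\infty$. So $\delta^n\operatorname{dist}(\lambda_n,\mathcal F)$ also has a finite positive limit, which gives the stated ratio. ∎

## 4. Discussion and Conclusion

Theorem 1 shows that the non-constant periodic orbits of all Rössler systems together fill exactly $\mathbb R^3\setminus\{0\}$. The origin satisfies the conjecture only as an equilibrium. The theorem also accounts for a pattern in the data of [10]. The first five orbits in their Table 1 have $c\approx45.5$, period close to $2\pi$, and both $ac$ and $b/c$ within a few per cent of $z_0$.

Theorem 2 shows that prescribing a point of the upper half space still leaves room for every number of spikes, every horseshoe itinerary and a full period-doubling sequence. It confirms the scenario suggested in [10]. The Feigenbaum ratio is measured by the distance to $\mathcal F$, because the parameters must also drift along $\mathcal F$ to keep the orbit on $p$. We make no claim about the ratios of the individual increments of $a$, $b$ and $c$.

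The construction uses narrow parameter windows at large $c$, and we have not estimated how large $c$ must be. Two further questions remain. One is whether the time reversal on $\mathcal E$ can be avoided. The other is whether period doubling or attracting cycles can occur at all in $z<0$, where the strong spike that returns the orbit to $p$ has no counterpart.
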